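\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\px}{\partial_x}

\begin{document}

\title{Integrability as a Consequence of Spectral Stability \\ of Small Amplitude Periodic Waves \\ in Scalar Hamiltonian Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A small-amplitude periodic wave of a scalar Hamiltonian PDE can have a high-frequency instability only if two eigenvalues of opposite Krein signature collide at zero amplitude. We determine the equations for which these collisions fail to produce instability. The Hamiltonian density is an arbitrary analytic function of finitely many derivatives, and we assume only that the dispersion relation has enough collisions. This holds for every fifth-order equation that has a collision of opposite signature, for an explicit open set of seventh-order equations, and in higher orders for almost every dispersion relation whose phase velocity crosses its long-wave value. We prove a dichotomy. Either a whole family of collisions gives rise to Hamiltonian-Hopf bifurcations, or the small waves are waves of an explicit integrable third-order equation, the two linearized flows commute, and no high-frequency instability occurs. In orders five and seven the second alternative holds exactly when the equation itself belongs to the hierarchy of the integrable equation. Thus spectral stability forces integrability. This last conclusion is sharp, as it fails in every order from nine on.
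\end{abstract}

\section{Introduction}

We consider periodic traveling waves of small amplitude for the equation
\begin{equation}
u_t=\px\frac{\delta H}{\delta u},\qquad H=\int \mathcal H(u,u_1,\dots,u_N)\,dx,\qquad u_j=\px^ju .
\label{pde}
\end{equation}
The density $\mathcal H$ is real analytic near the origin. Its quadratic part is $-\frac12\sum_{j=0}^N\alpha_ju_j^2$ with $N\ge2$ and $\alpha_N\ne0$, so that \eq{pde} has order $2N+1\ge5$. Nothing else is assumed about the nonlinearity. It may involve the highest derivatives, and the equation need not be reversible.

Away from the origin of the spectral plane, small waves lose stability only through collisions of eigenvalues of opposite Krein signature \cite{MacKay}. Deconinck and Trichtchenko \cite{DT} expressed this condition through the dispersion relation. Koll\'ar, Deconinck, and Trichtchenko \cite{KDT} reduced it to the location of the roots of a polynomial of degree $N$. As they point out, the condition is only necessary, and their method cannot tell whether a collision unfolds. For the Kawahara equation, unfolding was observed numerically in \cite{TDK} and computed by formal expansions in \cite{CDT}. Akers and Creedon \cite{AC} extended these expansions to general dispersion with a quadratic nonlinearity. For the related problem of Stokes waves, Berti, Corsi, Maspero, and Ventura \cite{BCMV} proved that each collision unfolds outside a discrete set of depths. In contrast, the higher members of the KdV hierarchy have such collisions, and yet their cnoidal waves are stable \cite{ND}.

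This leaves the question of which equations escape the instabilities indicated by their dispersion relation. We answer it for dispersion relations with enough collisions, which we call fully resonant. Theorem~\ref{th:main} states that in every order there are only two possibilities. In the first, all but finitely many regular collisions on some component of the collision curve lead to instability. In the second, the small waves of \eq{pde} are also waves of an integrable third-order equation from an explicit list, and the two linearizations commute. There is then no high-frequency instability at any nonresonant wavenumber. For orders five and seven, Theorem~\ref{th:low} shows that the second case occurs if and only if \eq{pde} belongs to the hierarchy of the third-order equation. In particular, up to a change of the variable $x$ and of the frame, the stable fifth-order equations with colliding eigenvalues form an explicit seven-parameter family. Theorem~\ref{th:high} shows that from order nine on, the waves and their linearization are still integrable but the equation need not be.

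One direction of this picture is familiar. Zakharov and Schulman \cite{ZS} showed that an additional conservation law constrains the interaction coefficients on resonant manifolds, and Nivala and Deconinck \cite{ND} used commuting flows to prove stability. The third-order equations in our list were found by Meshkov and Sokolov \cite{MS3,MS5}, who assumed the existence of infinitely many symmetries. We also borrow the symbolic calculus, and the use of the Jacobi identity with a known symmetry, from Sanders and Wang \cite{SW}. To our knowledge the passage from stability to a conservation law is new. Its difficulty is that a periodic wave only tests those interactions in which all but two wavenumbers belong to $\{0,\pm k\}$, and that the interaction coefficients of high order cannot be computed in practice. We do not compute them. Instead we study the Poisson bracket of $H$ with an integrable Hamiltonian along the waves. Stability makes its leading term divisible by the polynomials of \cite{KDT}, and differentiation with respect to the parameters of the wave then forces the quotient to vanish.

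As in \cite{KDT}, the spectrum near the origin is left aside; see \cite{MR,KD} for the modulational instability. We make no claim about dispersion relations that are not fully resonant.

\section{General Setting}

\subsection{Brackets and symbols}
We use the same letter for a Hamiltonian and its density. All densities are real analytic near the origin. Those that differ by a total derivative and an affine function of $u$ are equivalent, and those equivalent to zero are trivial. We write $\delta F$ for the variational derivative, $\delta^2F$ for its linearization, and $F_{ij}=\partial^2F/\partial u_i\partial u_j$. A density of order $r\ge1$ that is affine in $u_r$ is equivalent to one of lower order. Hence a nontrivial $F$ has minimal order $r$ exactly when the symmetric operator $\delta^2F$ has order $2r$. Its leading coefficient is then $(-1)^rF_{rr}$. We call $F$ nondegenerate if $r\ge1$ and $F_{rr}(0)\neq0$.

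The bracket $\{F,G\}=\int\delta F\,\px\delta G\,dx$ satisfies the Jacobi identity, and
\begin{equation}
\delta\{F,G\}=\delta^2F\,\px\delta G-\delta^2G\,\px\delta F .
\label{grad}
\end{equation}
It has no quadratic part and is unchanged if multiples of $u^2$ are added to $F$ or $G$.

The symbol of a homogeneous density of degree $d\ge2$ is its $d$-th variation evaluated on $e^{ik_1x},\dots,e^{ik_dx}$ with $\sum k_j=0$. It is a polynomial in the elementary symmetric functions $e_2,\dots,e_d$ of the $k_j$. It vanishes only for trivial densities, and its total degree in $e_2,\dots,e_d$ is the minimal order of the density. Taking the bracket with the quadratic part of $F$ multiplies the symbol by $i\sum_j\omega_F(k_j)$, where $\omega_F$ is the dispersion relation of $F$. If $F$ is nondegenerate and $d\ge3$, this factor is not zero. Looking at the terms of lowest degree, we obtain:
\begin{equation}
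\mbox{if $F$ is nondegenerate, $\{F,G\}=0$, and $G$ has no quadratic part, then $G$ is trivial.}
\label{star}
\end{equation}

\subsection{Branches of periodic waves}
Define $\omega_m$ by $\delta^2H(m)e^{ikx}=-k^{-1}\omega_m(k)e^{ikx}$ for a constant state $m$ near zero. At $m=0$ this is the dispersion relation
$$
\omega(k)=\sum_{j=0}^N\alpha_jk^{2j+1}.
$$
A wavenumber $k>0$ is nonresonant if $\omega_m(jk)\ne j\omega_m(k)$ for all integers $j\ge2$. For such $k$ we seek a wave of speed $c$ in the form
\begin{equation}
U=m+\eps\,(2\cos kx+v),
\label{wave}
\end{equation}
where $v$ is $2\pi/k$-periodic and contains only the harmonics $|j|\ge2$. Project $\delta H(U)+cU$ on $\cos kx$ and on these harmonics, and divide by $\eps$. At $\eps=0$ the resulting system has the solution $v=0$, $c=\omega_m(k)/k$, and its derivative with respect to $(v,c)$ is invertible. The implicit function theorem gives a locally unique solution. As a function of $kx$ with values in any fixed Sobolev space, it is analytic in $(m,k,\eps)$. The $\sin kx$ component vanishes because $\int(\delta H(U)+cU)U_x\,dx=0$. Thus $U(x-ct)$ solves \eq{pde}. The same construction applies to every nondegenerate Hamiltonian.

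The linearization about the wave is $\px L_H$, where $L_H=\delta^2H(U)+c$. Its spectrum on $L^2(\RR)$ is the set of its Bloch eigenvalues. We say that the waves with parameters $(m,k)$ are \emph{high-frequency stable} if, for every $\la_0>0$, the spectrum in $|\la|\ge\la_0$ is purely imaginary for all sufficiently small $\eps$.

\subsection{Collisions and Krein signature}
At $m=\eps=0$ the mode $e^{i\xi x}$ has the eigenvalue $-i\Omega(\xi)$, where $\Omega(\xi)=\omega(\xi)-\xi\omega(k)/k$. The symbol of $L_H$ is $-\Omega(\xi)/\xi$. Consider two modes $p$ and $-q$ with $p+q=nk$ for an integer $n\ge1$, and put $s=pq$. Their eigenvalues collide when
\begin{equation}
\Gamma_n:=\omega(p)+\omega(q)-n\omega(k)=nk\,R_n(k^2,s)
\label{Rn}
\end{equation}
vanishes. Here $R_n$ is the reduced polynomial of \cite{KDT}, whose variable is $\gamma=-s/(nk)^2$. The Krein signatures are opposite if $s>0$, and $p,q$ are real and distinct if $s<n^2k^2/4$. The polynomial $R_n$ has total degree $N$ in $(k^2,s)$, and
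\begin{equation}
R_n(0,-p^2)=\omega'(p)-\alpha_0,\qquad R_n(k^2,0)=\varphi(n^2k^2)-\varphi(k^2),\qquad \varphi(k^2):=\frac{\omega(k)}k-\alpha_0 .
\label{axes}
\end{equation}
In particular the coefficient of $s^N$ is a nonzero constant. For $\omega=k^3$ and $\omega=k^5$ we get, respectively,
\begin{equation}
(n^2-1)k^2-3s\qquad\mbox{and}\qquad (n^4-1)k^4-5n^2k^2s+5s^2 .
\label{R35}
\end{equation}
At a zero of the first expression the second equals $(n^2-1)(4-n^2)k^4/9$. Hence the first divides the second only for $n=1,2$. For every $\omega$, $R_1$ has the factor $s$ and $R_2$ has the factor $s-k^2$. These two factors describe collisions at the origin, and we call them trivial.

A collision with $k,p,q>0$ is \emph{regular} if $k$ is nonresonant at $m=0$, $p\notin k\ZZ$, $\Omega(p)\ne0$, $\omega'(p)\neq\omega'(q)$, and no third mode in $p+k\ZZ$ has the same eigenvalue. We call $\omega$ \emph{fully resonant} if, for every $n\ge1$, the polynomial $R_n(k^2,s)\in\CC[k,s]$ has no repeated factor and each of its nontrivial irreducible factors vanishes at infinitely many regular collisions. The following lemma is proved in the Appendix.

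\begin{lemma}
The dispersion relation is fully resonant in each of the following cases:
\begin{itemize}
\item[(i)] $N=2$ or $3$, and $\varphi$ has $N-1$ distinct positive zeros;
\item[(ii)] $N\ge4$, $\varphi$ changes sign on $(0,\infty)$, and $(\alpha_1,\dots,\alpha_N)$ lies outside a set of measure zero.
\end{itemize}
For $N=2$ and in case (ii), each $R_n$ has exactly one nontrivial irreducible factor.
\label{l:res}
\end{lemma}

For $N=2$ the condition reads $\alpha_1\alpha_2<0$. If it fails, $\omega$ is strictly convex or concave on $(0,\infty)$, and there are no collisions of opposite signature away from the origin.

\subsection{Hamiltonian-Hopf bifurcations}
The next statement is a version of the usual reduction to a $2\times2$ matrix, compare \cite{MacKay,BCMV}.

\begin{proposition}
To each regular collision there corresponds a complex-valued analytic function $g(m,\eps)$, defined near $(0,0)$, with $g(m,0)=0$ and the following properties.
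\begin{itemize}
\item[(i)] If $g\ne0$, then $\px L_H$ has a Bloch eigenvalue near $-i\Omega(p)$ with real part $\sqrt{pq}\,|g|\,(1+o(1))$ as $(m,\eps)\to0$.
\item[(ii)] If $g=0$, then $\px L_H$ has a purely imaginary eigenvalue with two Bloch eigenfunctions of the same real exponent. They tend to $e^{ipx}$ and $e^{-iqx}$ as $(m,\eps)\to0$.
\end{itemize}
\label{p:gap}
\end{proposition}

\begin{proof}
Consider Bloch functions with exponent $\xi$ near $p$. Since $p\notin k\ZZ$, the problem $\px L_H\psi=i\nu\psi$ is equivalent to $T\psi=0$, where $T=L_H-i\nu\px^{-1}$. This operator is symmetric for real $\xi$ and $\nu$. At $m=\eps=0$, $\xi=p$, $\nu=-\Omega(p)$, it is invertible on the complement of the two colliding modes. Its Schur complement $S(\xi,\nu;m,\eps)$ on these modes is an analytic $2\times2$ matrix. It is Hermitian for real arguments and diagonal for $\eps=0$. At $m=\eps=0$,
$$
S_{11}=-\frac{\Omega(\xi)+\nu}{\xi},\qquad S_{22}=-\frac{\Omega(\xi-nk)+\nu}{\xi-nk}.
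$$
As $\omega'(p)\ne\omega'(q)$, the equations $S_{11}=S_{22}=0$ have a real analytic solution $(\xi_*,\nu_*)(m,\eps)$. Let $g$ be the value of $S_{12}$ there. If $g=0$ then $S=0$, which gives (ii). For $\xi=\xi_*$ and $\nu=\nu_*+z$ with $z$ small,
$$
\det S=-\frac{z^2}{pq}-|g|^2+o(1)\,(|z|^2+|g|^2).
$$
If $g\ne0$, Rouch\'e's theorem gives zeros $z=\pm i\sqrt{pq}\,|g|(1+o(1))$, and (i) follows.
\end{proof}

We call a regular collision \emph{closed} if $g$ vanishes identically.

\section{A Family of Commuting Hamiltonians}

For real parameters $A_1,A_2,Q_3,Q_4,\eta$ let
$$
A=1+A_1u+A_2u^2,\qquad Q=Q_3u^3+Q_4u^4,\qquad P=A^2+\eta Q,\qquad \ell=\sqrt{P+\eta u_1^2/P},
$$
and define
\begin{equation}
K=\frac{\ell-A}{\eta}\quad(\eta\ne0),\qquad K=K_0:=\frac{u_1^2}{2A^3}+\frac{Q}{2A}\quad(\eta=0).
\label{K}
\end{equation}
This density is analytic in $\eta$, and
\begin{equation}
K=\frac{u_1^2}{2A^3}+\frac{Q}{2A}-\frac\eta8u_1^4+\mbox{terms of degree}\ge5 .
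\label{Kexp}
\end{equation}
For $A=1$ and $\eta=0$ we obtain the Gardner equation, which includes KdV and mKdV.

We also need the shear $x=y+f(v)$, $v(y)=u(x)$, where $f$ is analytic and $f(0)=0$. With $\chi=1+f'(v)v_y$ it transforms a density $F$ of order at most two into
$$
F^f=\chi\,F\big(v,\ v_y/\chi,\ (v_{yy}-f''v_y^3)/\chi^3\big).
$$
The variations satisfy $\delta u\,dx=\delta v\,dy$. Hence the shear preserves the values of variational derivatives at corresponding points, and it preserves brackets. It also preserves the terms of lowest degree of a density. Let $\mathcal K$ be the family of all $K^f$.

All members of $\mathcal K$ generate integrable third-order equations. Indeed, the list of \cite{MS3} contains $K_0$ and $\sqrt{u_1+P}$, up to scaling, and the shear with $f'=\sqrt{-\eta}/P$, which is complex for $\eta>0$, takes $\ell$ to $(P+2\sqrt{-\eta}\,u_1)^{1/2}$. The only consequence of integrability that our proofs use is a commuting flow of fifth order. Such flows appear in \cite{MS5}. We give a short derivation that is uniform in $\eta$.

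\begin{lemma}
Let $E=\delta K$, $E_0=\delta K_0$, and $\Delta=A'^2-2AA''$, which is a constant. The density
\begin{equation}
M=\ell E^2+K\Big(2A'E-\frac{Q''}3\Big)+\frac{2AA'(E-E_0)+2\Delta(K-K_0)}{\eta}
\label{M}
\end{equation}
is analytic in $\eta$ and satisfies $M_{22}=2\ell^{-5}$ and $\{K,M\}=0$.
\label{l:M}
\end{lemma}

\begin{proof}
Analyticity is clear, and $M_{22}=2\ell^{-5}$ follows from $K_{11}=\ell^{-3}$. It is therefore enough to prove $\{K,M\}=0$ for $\eta>0$. Put $\Lambda=\ell\,((\delta\ell)^2-P''/3)$. Since $\ell=A+\eta K$ and $\delta\ell=A'+\eta E$, we have
$$
\eta^2M=\Lambda-\frac\Delta3\ell+2\Delta\eta K-\eta\Big(2AA'E_0-\frac{AQ''}3+2\Delta K_0\Big).
$$
After an integration by parts the last bracket becomes $A'Q'-2A''Q-AQ''/3$, a polynomial of degree at most two. So it remains to show that $\{\Lambda,\ell\}=0$ for every positive polynomial $P$ of degree at most four. Replacing $P$ by $P/\sqrt\eta$, we may take $\eta=1$.

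Then $d\sigma=\ell\,dx$ is the arc length of the graph of $u$ in the metric $P\,dx^2+du^2/P$. The area form is $dx\,du$ and the Gauss curvature is $\mathcal G=-P''/2$. The geodesic curvature of the graph is $\kappa=-\delta\ell$. The first variation of $\frac12\int\kappa^2d\sigma$ is $\kappa_{\sigma\sigma}+\frac12\kappa^3+\mathcal G\kappa$, see \cite{LS}. The function $J=\ell-u_1\partial\ell/\partial u_1$ satisfies $dJ=-\kappa\,du$ and $\delta(\mathcal G\ell)=-\mathcal G\kappa+\mathcal G'J$. Hence
$$
\tfrac12\delta\Lambda=\kappa_{\sigma\sigma}+\tfrac12\kappa^3+\tfrac23\mathcal G\kappa+\tfrac13\mathcal G'J .
$$
Integrating by parts over a period,
$$
\tfrac12\oint\delta\Lambda\,d\kappa=-\tfrac13\oint\kappa^2\mathcal G'du-\tfrac13\oint\kappa\,(\mathcal G''J\,du+\mathcal G'dJ)=\tfrac13\oint\mathcal G''J\,dJ .
$$
This vanishes because $\mathcal G''$ is constant.
\end{proof}

From now on $K$ denotes a member of $\mathcal K$, and $M$ denotes \eq{M} transformed by the same shear. The dispersion relation of $K$ is cubic, so every $k>0$ is nonresonant for it. We denote its waves \eq{wave} by $V$. Their Taylor coefficients in $(m,\eps)$ are trigonometric polynomials in $kx$ with coefficients rational in $k$.

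\section{Reduction of the Stability Problem to a Poisson Bracket}

We write $O_j$ for an analytic function of $(m,\eps)$ whose Taylor series has no terms of degree below $j$. All waves have the form $U_0+O_2$, where
$$
U_0=m+2\eps\cos kx .
$$
A real symmetric differential operator with $2\pi/k$-periodic coefficients can be written as $B=\sum_l\px^lc_l(x)\px^l$. Therefore
\begin{equation}
Be^{i\xi x}=\sum_nB_ne^{i(\xi+nk)x},\qquad B_n=\sum_l\hat c_l(n)s^l,\qquad s=-\xi(\xi+nk).
\label{Bn}
\end{equation}
This agrees with $s=pq$ for $p=\xi+nk$ and $q=-\xi$. The harmonics $B_n$ with $n\ge0$ determine $B$.

\subsection{The bracket along a branch of waves}
Let $F$ be nondegenerate of order $r$, and let $W$ be its wave with a nonresonant wavenumber $k$. Let $G$ be any density and $Z=\{F,G\}$. For a constant $c'$ put
$$
w=\px\delta G(W)+c'W_x,\qquad L_G=\delta^2G(W)+c' .
$$
Apply \eq{grad} to $F+cu^2/2$ and $G+c'u^2/2$. The vector field of the former vanishes at $W$, so
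\begin{equation}
\delta Z(W)=L_Fw,\qquad \delta^2Z(W)=L_F\px L_G-L_G\px L_F+\delta^3F(W)[w].
\label{key}
\end{equation}
The last term is a differential operator whose coefficients are linear in $w$ and its derivatives.

Unless stated otherwise, we choose $c'$ so that $w$ has no $\sin kx$ component. Then $c'$ is analytic in $(m,\eps)$, and at $\eps=0$ it is the linear phase velocity of $G$. The function $w$ has zero mean, and $\int Ww\,dx=0$. By \eq{wave}, its $\cos kx$ coefficient is therefore $O(\eps)$ times the norm of its part in the harmonics $|j|\ge2$. On these harmonics $L_F$ is invertible. Hence, for each fixed Sobolev index $\sigma$ and small $\eps$,
\begin{equation}
\|w\|_{\sigma+2r}\le C\|\delta Z(W)\|_\sigma .
\label{west}
\end{equation}

\begin{lemma}
Let $k$ be nonresonant for $F$ at $m=0$. Suppose that $\delta^2Z(W)=B+O_{j+1}$, where $B$ is homogeneous of degree $j\ge1$ in $(m,\eps)$. Then:
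\begin{itemize}
\item[(a)] $\delta Z(W)=Y+O_{j+2}$, where $Y$ is homogeneous of degree $j+1$ and has no first harmonic. If $G$ is nondegenerate and $k$ is nonresonant for $G$, then the wave of $G$ is $W+O_{j+1}$.
\item[(b)] $B_0=0$.
\item[(c)] If $F=H$, then $B_n$ vanishes at every closed collision with $p+q=nk$.
\end{itemize}
\label{l:lead}
\end{lemma}

\begin{proof}
We have $\delta Z(0)=0$, and the derivatives of $\delta Z(W)$ in $m$ and $\eps$ are $\delta^2Z(W)$ applied to those of $W$. So $\delta Z(W)=O_{j+1}$, and $w=O_{j+1}$ by \eq{west}. At $m=\eps=0$ the operator $L_F$ is a Fourier multiplier that annihilates $e^{\pm ikx}$. Thus $Y$ has no first harmonic by \eq{key}. Further, $(W,c')$ solves the system that defines the wave of $G$, with the residual $\px^{-1}w/\eps=O_j$. The function $v$ in \eq{wave} therefore changes by $O_j$. This proves (a).

Let $\psi_1,\psi_2$ be Bloch eigenfunctions of $\px L_F$ with the same real exponent and the same purely imaginary eigenvalue. Then
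$$
\langle(L_F\px L_G-L_G\px L_F)\psi_1,\psi_2\rangle=-\langle L_G\psi_1,\px L_F\psi_2\rangle-\langle L_G\px L_F\psi_1,\psi_2\rangle=0 .
$$
By \eq{key}, $\langle\delta^2Z(W)\psi_1,\psi_2\rangle=O_{j+1}$. The two eigenfunctions of Proposition~\ref{p:gap}(ii) now give (c). For all but countably many real $\xi$, the mode $e^{i\xi x}$ has a simple Bloch eigenvalue at $m=\eps=0$. The reduction in Proposition~\ref{p:gap}, now to a real $1\times1$ matrix, continues it to a purely imaginary eigenvalue. Taking $\psi_1=\psi_2$ to be its eigenfunction gives (b).
\end{proof}

Taking $F=K$ and $G=M$ shows that $V$ is also the wave of $M$, for all $k$ that are nonresonant for $M$.

\subsection{Commuting linearizations}

\begin{proposition}
Let $K\in\mathcal K$ and $Z=\{H,K\}$. Suppose that $\delta^2Z(V)=0$ for every $k>0$ and all small $(m,\eps)$. Then there is an open interval $I\ni0$ such that the following holds for each $m\in I$ and each nonresonant $k$. For small $\eps$ we have $U=V$, and the operators $\px L_H$ and $\px L_K$ commute. The waves are high-frequency stable.
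\label{p:stable}
\end{proposition}

\begin{proof}
Choose $I$ so that $H$ and $K$ are analytic and nondegenerate at the constant states $m\in I$. By analyticity, $\delta^2Z(V)=0$ on a neighborhood of $\{m\in I,\ k>0,\ \eps=0\}$. Since $\delta Z$ vanishes at constants, integration in $\eps$ gives $\delta Z(V)=0$. Now \eq{west}, with $F=K$ and $G=H$, gives $w=0$. So $V$ is a wave of $H$, and $V=U$ by uniqueness. The commutation follows from \eq{key}.

Suppose that stability fails. Then along a sequence $\eps\to0$ there are Bloch eigenvalues $\la$ of $\px L_H$ with $\mathop{\rm Re}\la\ne0$ and $|\la|\ge\la_0>0$. Their eigenspaces are finite-dimensional and invariant under $\px L_K$. We choose in each a common eigenfunction $\psi$, normalized in $L^2$ over a period. The number $\la\langle\psi,L_H\psi\rangle=\langle\px L_H\psi,L_H\psi\rangle$ is purely imaginary, while $\langle\psi,L_H\psi\rangle$ is real. Hence
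\begin{equation}
\langle\psi,L_H\psi\rangle=0 .
\label{zero}
\end{equation}
By G{\aa}rding's inequality $\psi$ is bounded in the Sobolev space of order $N$. Along a subsequence the Bloch exponents converge and $\psi$ converges in $L^2$ to a nonzero limit. Testing against a smooth function shows that the eigenvalues of both operators stay bounded. The differential equation then gives convergence of all derivatives.

The limit is a common eigenfunction of two operators with constant coefficients, and its eigenvalue for $H$ is not zero. Hence it contains none of the modes $0,\pm k$, and its modes collide for the cubic dispersion relation of $K$. By \eq{R35}, two distinct real modes do so only if $3s=(n^2-1)k^2$ and $4s\le n^2k^2$. This leaves $n=1$, $s=0$ and $n=2$, $s=k^2$, which involve only the modes $0,\pm k$. So the limit is a single mode with a nonzero eigenvalue. The symbol of $L_H$ does not vanish at such a mode, which contradicts \eq{zero}.
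\end{proof}

\subsection{Closed collisions}
We come to the converse, which is the main step.

\begin{proposition}
Let $\omega$ be fully resonant. Suppose that every nontrivial irreducible factor of every $R_n$ vanishes at infinitely many closed collisions. Then there is a $K\in\mathcal K$ such that $Z=\{H,K\}$ satisfies $\delta^2Z(V)=0$ for every $k>0$ and all small $(m,\eps)$.
\label{p:rigid}
\end{proposition}

\begin{proof}
We fix the shear once and for all by
\begin{equation}
f'(u)=-\frac{1}{2N+1}\,\frac{\partial\log|H_{NN}|}{\partial u_1}(u,0,\dots,0).
\label{shear}
\end{equation}
The other five parameters of $K$ are arbitrary for now. Suppose that
$$
\delta^2Z(V)=B+O_{j+1},\qquad \delta Z(V)=Y+O_{j+2}
$$
for all $k>0$, where $B$ is homogeneous of degree $j$. This holds for $j=1$ because $Z$ has no quadratic part. The coefficients of $B_n$ and of the Fourier coefficients $Y_n$ are rational in $k$. By Lemma~\ref{l:lead} with $F=K$, we have $B_0=0$ and $Y_1=0$. Also $U=V+O_{j+1}$ for nonresonant $k$, so $B$ is the leading term of $\delta^2Z(U)$ as well.

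By \eq{grad}, the symmetric operator $\delta^2Z$ has order at most $2N+2$. So $B_n$ has degree at most $N+1$ in $s$. Computing the commutator of $\px\delta^2H$ and $\px\delta^2K$ shows that the coefficient of $\px^{2N+2}$ in $\delta^2Z$ is
\begin{equation}
\pm H_{NN}K_{11}\,\px\Phi,\qquad \Phi=3\log|H_{NN}|-(2N+1)\log K_{11}.
\label{top}
\end{equation}
The density \eq{K} is even in $u_1$. After the shear, $\partial\log K_{11}/\partial u_1=-3f'$ at $u_1=0$. Thus \eq{shear} says that $\partial\Phi/\partial u_1$ vanishes at all constant states.

\medskip\noindent{\bf Step 1. Differentiation with respect to the parameters.}
We differentiate $\delta Z(V)$ with respect to $m$, $\eps$, $x$, and $k$. At leading order this gives $\partial Y=B\,\partial U_0$ for each of the four derivatives. For the last one, note that $\partial_kU_0=\eps(ixe^{ikx}-ixe^{-ikx})$ and $B(ixe^{i\xi x})=\partial_\xi(Be^{i\xi x})$. We compare the $n$-th harmonics and, in the last identity, keep the terms without the factor $x$:
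\begin{gather}
B_n|_{\xi=0}=\partial_mY_n,\qquad
2B_{n\mp1}|_{\xi=\pm k}=\Big(\partial_\eps\pm\frac n\eps\Big)Y_n,\label{raw1}\\
\partial_kY_n=\eps\big(\partial_\xi B_{n-1}|_{\xi=k}-\partial_\xi B_{n+1}|_{\xi=-k}\big).\label{raw2}
\end{gather}
The values of $s$ at the three points in \eq{raw1} are $0$ and $\mp nk^2$.

\medskip\noindent{\bf Step 2. Division by $R_n$.}
By Lemma~\ref{l:lead}(c), $B_n$ vanishes at infinitely many points of each nontrivial irreducible component of $R_n=0$. So it is divisible by the corresponding factors. Since $Y_1=0$, \eq{raw1} with $n=1$ shows that $B_1$ vanishes at $s=0$ and $B_2$ vanishes at $s=k^2$. Thus the trivial factors divide too. As $R_n$ has no repeated factor and has degree $N$ in $s$,
\begin{equation}
B_n=-i\,\Gamma_n\rho_n,\qquad \rho_n=a_n+b_ns,\qquad n\ge1,
\label{rho}
\end{equation}
with $a_n,b_n$ independent of $s$.

For $n\ge2$ put $Y_n=-i\,\Omega(nk)\,y_n$. We have $\Gamma_n=\omega(\xi+nk)-\omega(\xi)-n\omega(k)$. At the three points in \eq{raw1} the factors $\Gamma_n$ and $\Gamma_{n\mp1}$ all equal $\Omega(nk)=\omega(nk)-n\omega(k)$. At the two points in \eq{raw2}, both $\partial_\xi\Gamma_{n\mp1}$ equal $n^{-1}\partial_k[\omega(nk)-n\omega(k)]$. The dispersion relation therefore drops out, and for $n\ge2$ we obtain
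\begin{align}
a_n&=\partial_my_n,\label{r1}\\
2(a_{n-1}-nk^2b_{n-1})&=(\partial_\eps+n/\eps)\,y_n,\label{r2}\\
2(a_{n+1}+nk^2b_{n+1})&=(\partial_\eps-n/\eps)\,y_n,\label{r3}\\
\eps k\,\big[(n-1)b_{n+1}-(n+1)b_{n-1}\big]&=\partial_ky_n .\label{r4}
\end{align}

\medskip\noindent{\bf Step 3. The Jacobi identity.}
Let $\tilde Z=\{H,M\}$. Since $\{K,M\}=0$, we have $\{M,Z\}=\{K,\tilde Z\}$. Let $l\le j$ be the largest integer such that $\delta^2\tilde Z(V)=O_l$. Let $C$ and $\tilde C$ be the parts of degree $l$ of $\delta^2Z(V)$ and $\delta^2\tilde Z(V)$. We take the second variation of the identity at $V$, using \eq{key} with $c'=0$ on both sides. The terms containing $w$ are $O_{l+1}$, and the terms of degree $l$ give
$$
R_n^MC_n=R_n^K\tilde C_n,\qquad n\ge1 .
$$
Here $R_n^M$ and $R_n^K$ are the polynomials \eq{Rn} of $M$ and $K$. Also $\tilde C_0=0$, by Lemma~\ref{l:lead}(b) with $F=M$. If $l<j$, then $C=0$ and hence $\tilde C=0$, contrary to the choice of $l$. So $l=j$, and $R_n^K$ divides $R_n^MB_n$.

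Let $n\ge3$. The irreducible polynomial $R_n^K$ is proportional to $(n^2-1)k^2-3s$. It does not divide $R_n^M$, by \eq{R35}. It does not divide $R_n$ either, because it has no zeros with real $p,q$ and $k>0$, while $\omega$ is fully resonant. Hence it divides $\rho_n$:
\begin{equation}
3a_n+(n^2-1)k^2b_n=0,\qquad n\ge3 .
\label{r5}
\end{equation}

\medskip\noindent{\bf Step 4. The terms of lowest order in $\eps$.}
At $\eps=0$ the wave is constant, so all $\rho_n$ vanish there. The part of $B_1$ linear in $\eps$ is $m^{j-1}\eps$ times a Taylor coefficient of the symbol of $\delta^3Z(m)$. This is a symmetric polynomial in $(k,-p,-q)$, and so is $\Gamma_1$. Their quotient is symmetric and has no poles outside $k=0$, so it is a polynomial in $e_2=s-k^2$ and $e_3=ks$. Since it is affine in $s$, it equals $x_0+x_1e_2+x_*e_3$ up to the factor $-i$, with constant coefficients.

The coefficient of $s^{N+1}$ in this part of $B_1$ is then a nonzero constant times $m^{j-1}\eps\,k(x_1+x_*k)$. On the other hand, the coefficient of $\eps e^{ikx}$ in \eq{top} is
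$$
\pm H_{NN}K_{11}\sum_l(ik)^{l+1}\frac{\partial\Phi}{\partial u_l},
$$
evaluated at the constant state $m$. It has no $k^2$ term, by \eq{shear}. Hence $x_*=0$, and
\begin{equation}
\rho_n|_{\eps=0}=0\quad(n\ge1),\qquad \rho_1=m^{j-1}\eps\,\big(x_0+x_1(s-k^2)\big)+O(\eps^2).
\label{r6}
\end{equation}

\medskip\noindent{\bf Step 5. Choice of the parameters.}
The linear system \eq{r1}--\eq{r6} contains neither $H$ nor $N$. It is solved in Lemma~\ref{l:system} of the Appendix. For $j\ge3$ it has only the zero solution. For $j=1,2$ the only nonzero components are
\begin{align}
j=1:\quad&\rho_1=\eps\big(x_0+x_1(s-k^2)\big),\label{sol1}\\
j=2:\quad&\rho_1=m\eps\big(x_0+x_1(s-k^2)\big),\quad\rho_2=\tfrac12\eps^2\big(x_0+x_1(s-3k^2)+x_2k^2s\big).\label{sol2}
\end{align}
Let $Z^{(d)}$ be the part of $Z$ of degree $d$. For $j=1$ we have $B=\delta^2Z^{(3)}(U_0)$. If this vanishes, then $Z^{(3)}$ is trivial, and for $j=2$ we have $B=\delta^2Z^{(4)}(U_0)$. The constants $x_0,x_1,x_2$ are real, since the symbol of a real density is conjugated when all wavenumbers change sign.

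If $K$ is changed by a density whose lowest term $D$ has degree $j+2$, then \eq{key} shows that $\rho_n$ changes by the $n$-th harmonic of $\delta^2D(U_0)$. The symbols of $u^d$, $u^{d-2}u_1^2$, and $u_1^4$ are nonzero real multiples of $1$, $e_2$, and $e_4$. At $(k,k,-p,-q)$ we have $e_2=s-3k^2$ and $e_4=k^2s$. So these densities shift $x_0$, $x_1$, and $x_2$, respectively.

By \eq{Kexp}, the parameters $Q_3$ and $A_1$ add arbitrary multiples of $u^3$ and $uu_1^2$ to $K$. We choose them so that \eq{sol1} vanishes. The parameters $Q_4,A_2,\eta$ then leave the cubic part unchanged and add arbitrary multiples of $u^4$, $u^2u_1^2$, and $u_1^4$. We choose them so that \eq{sol2} vanishes. For this $K$, induction on $j$ gives $\delta^2Z(V)=O_j$ for all $j$, and analyticity completes the proof.
\end{proof}

The three propositions combine into the main result.

\begin{theorem}
Consider \eq{pde} with any $N\ge2$, an analytic density, and a fully resonant dispersion relation. Exactly one of the following holds.
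\begin{itemize}
\item[(U)] For some $n\ge1$ and some nontrivial irreducible factor of $R_n$, all but finitely many regular collisions on this factor lead to instability. That is, for each such collision there is an integer $\mu\ge1$ with the following property. For every small $m\ne0$ and all sufficiently small $\eps\ne0$, the wave $U$ has a Bloch eigenvalue near $-i\Omega(p)\ne0$ whose real part is positive and comparable to $|\eps|^\mu$.
\item[(S)] There are a Hamiltonian $K\in\mathcal K$ and an open interval $I\ni0$ such that, for each $m\in I$, each nonresonant $k$, and small $\eps$, the wave $U$ is a traveling wave of the integrable equation $u_t=\px\delta K$, and the two linearizations about it commute. All these waves are high-frequency stable.
\end{itemize}
In particular, (S) holds if the small waves are spectrally stable for a dense set of $(m,k)$ with $m$ near zero.
\label{th:main}
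\end{theorem}

\begin{proof}
If the hypothesis of Proposition~\ref{p:rigid} holds, then (S) follows from Proposition~\ref{p:stable}. Otherwise some nontrivial factor carries only finitely many closed collisions. At its other regular collisions, $g=\eps^\mu(g_\mu(m)+O(\eps))$ with $g_\mu\not\equiv0$. Then $g_\mu(m)\ne0$ for small $m\ne0$, and Proposition~\ref{p:gap}(i) gives (U). The alternatives exclude each other because $\Omega(p)\neq0$. Finally, the construction of $g$ is also analytic in $k$. So in case (U) there is an open set of $(m,k)$, with $m$ arbitrarily close to zero, on which all small waves are unstable.
\end{proof}

\section{Equations of Fifth and Seventh Order}

In low orders the small waves carry enough information to determine the bracket itself.

\begin{theorem}
Let $N=2$ or $3$, and let $\omega$ be fully resonant. Then (S) holds if and only if $\{H,K\}=0$ for some $K\in\mathcal K$. In that case $H$ commutes with every Hamiltonian that commutes with $K$.
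\label{th:low}
\end{theorem}

\begin{proof}
If $\{H,K\}=0$, then (S) holds by Proposition~\ref{p:stable}. If also $\{G,K\}=0$, then $\{H,G\}$ commutes with $K$ and is trivial by \eq{star}.

Conversely, assume (S). By \eq{key}, $Z=\{H,K\}$ satisfies $\delta^2Z(V)=0$. Suppose that $Z$ is not trivial, and let $Z^{(d)}$ be its lowest nontrivial homogeneous part, with symbol $\hat Z$. Then $\delta^2Z^{(d)}(U_0)=0$. Since $\delta^2Z$ has order at most eight, $\hat Z$ has total degree at most four in $e_2,\dots,e_d$.

If $d=3$, the first harmonic gives $\hat Z=0$. If $d=4$, the second harmonic shows that $\hat Z$ vanishes for $k_1=k_2$. Being symmetric, it is divisible by the discriminant $\prod_{i<j}(k_i-k_j)^2$. The discriminant contains the monomial $16e_2^4e_4$ of degree five, so again $\hat Z=0$. Hence $d\ge5$.

Now compare the lowest terms in $\{M,Z\}=\{K,\{H,M\}\}$. We have $\sum k_j^3=3e_3$ and $\sum k_j^5=5(e_5-e_2e_3)$, so $e_3$ divides $e_5\hat Z$ and therefore $\hat Z$. Thus $Z^{(d)}=\{u_1^2/2,D\}$ for a nontrivial density $D$ of degree $d$ and order at most three. For $n\ge1$, the $n$-th harmonic of $\delta^2Z^{(d)}(U_0)$ is $-inkR_n^K$ times that of $\delta^2D(U_0)$. Hence $\delta^2D$ has constant coefficients along every sinusoid. This is impossible by Lemma~\ref{l:const} of the Appendix.
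\end{proof}

\begin{corollary}
Let $N=2$ and $\alpha_1\alpha_2<0$. The waves are high-frequency stable for all small $m$ and all nonresonant $k$ if and only if $H$ is equivalent to
$$
C_1M+C_2K+C_3u^2
$$
for some $K\in\mathcal K$ and constants $C_1,C_2,C_3$. For every other $H$ there is an $n$ such that all but finitely many regular collisions with $p+q=nk$ lead to instability.
\end{corollary}

\begin{proof}
Choose the constants so that the quadratic parts agree. Then apply Lemma~\ref{l:res}, Theorems~\ref{th:main} and \ref{th:low}, and \eq{star}.
\end{proof}

The usual fifth-order models for water waves have $\mathcal H=\frac12u_2^2+\mathcal H^1(u,u_1)$. For these, \eq{shear} gives $f=0$, and $M_{22}=2\ell^{-5}$ forces $A=1$ and $\eta=0$. So the stable ones are exactly the fifth-order flows of the Gardner hierarchy:
$$
\mathcal H=\tfrac12\big(u_2-\tfrac12Q'\big)^2+\tfrac12\big(C_2-\tfrac16Q''\big)\big(u_1^2+Q\big)+C_3u^2,\qquad Q=Q_3u^3+Q_4u^4 .
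$$
Every other semilinear equation of this form with $\alpha_1\alpha_2<0$ has unstable waves of arbitrarily small amplitude.

\section{Equations of Higher Order}

Theorem~\ref{th:main} holds in all orders, but Theorem~\ref{th:low} does not. Once the density may contain $u_4$, it can be altered by terms that the periodic waves do not detect.

\begin{theorem}
For every $N\ge4$ and every dispersion relation $\omega$ of degree $2N+1$, there is a polynomial Hamiltonian for which (S) holds but \eq{pde} does not have symmetries of arbitrarily high order.
\label{th:high}
\end{theorem}

\begin{proof}
Let $K=\frac12u_1^2+u^3$. Let $H^*$ be the linear combination of the Hamiltonians of the KdV hierarchy that has the dispersion relation $\omega$. Then $\{H^*,K\}=0$ and $H^*_{NN}=-\alpha_N$. The waves of $K$ satisfy $-u_3+6uu_1+c'u_1=0$. Eliminating $c'$, we find that they satisfy
$$
\mathcal E:=u_1u_4-u_2u_3-6u_1^3=0 .
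$$
Put $H=H^*+(\px^{N-4}\mathcal E)^4$. The added term has order $N$, has no quadratic part, and vanishes to fourth order at $V$. So $H$ and $H^*$ have the same waves and the same linearizations, and (S) holds.

If an evolution equation $u_t=X(u,\dots,u_r)$ with $r\ge2$ has symmetries of arbitrarily high order, then $|\partial X/\partial u_r|^{-1/r}$ is a conserved density \cite{MSS}. In our case this density is
$$
\big|-\alpha_N+12u_1^2(\px^{N-4}\mathcal E)^2\big|^{-1/(2N+1)} .
$$
Its lowest nonconstant term is a nonzero multiple of $u_1^2\,[\px^{N-4}(u_1u_4-u_2u_3)]^2$. This is nonnegative and not identically zero, so it is not a total derivative. By \eq{star} the density is not conserved.
\end{proof}

\section*{Appendix}

\begin{lemma}
Let $\rho_n=a_n+b_ns$ ($n\ge1$) and $y_n$ ($n\ge2$) be homogeneous polynomials in $(m,\eps)$ of degrees $j$ and $j+1$, with coefficients rational in $k$. Suppose that they satisfy \eq{r1}--\eq{r6}. Then $\rho$ is given by \eq{sol1} if $j=1$ and by \eq{sol2} if $j=2$, and $\rho=0$ if $j\ge3$.
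\label{l:system}
\end{lemma}

\begin{proof}
Let $\rho\ne0$, and let $\eps^e$, $e\ge1$, be the lowest power of $\eps$ that occurs in any $\rho_n$. Subtracting \eq{r3} from \eq{r2} shows that $y$ is determined by $\rho$ and that $y_n=O(\eps^{e+1})$. We mark by a hat the coefficients of $\eps^e$ in $\rho_n$ and of $\eps^{e+1}$ in $y_n$.

By \eq{r1}, $\hat a_n=0$ for $n\ge2$. By \eq{r5}, $\hat b_n=0$ for $n\ge3$. Then \eq{r3} gives $(e+1-n)\hat y_n=0$ for $n\ge2$. If $\hat y_n=0$, then \eq{r4} and \eq{r2} give $\hat\rho_{n-1}=0$. So only $\hat\rho_e$ is nonzero, and $e\le2$. For $e=1$ it is given by \eq{r6}. For $e=2$, \eq{r2} and \eq{r4} read $\hat y_3=-k^2\hat b_2$ and $\partial_k\hat y_3=-4k\hat b_2$. Thus $\hat b_2$ is a constant multiple of $m^{j-2}k^2$.

The space of solutions therefore has dimension at most three, and at most two if $j=1$. For $j=1$ we obtain \eq{sol1}. For $j=2$, substitution shows that \eq{sol2} is a solution, with
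$$
y_2=\tfrac12m\eps^2(x_0-3x_1k^2),\qquad y_3=\eps^3a(k),\qquad a(k)=\tfrac16(x_0-6x_1k^2-3x_2k^4).
$$
By the dimension count there are no others.

The derivative $\partial_m$ maps solutions of degree $j$ to solutions of degree $j-1$. For $j\ge3$ this map is injective, because $e\le2$. So it suffices to treat $j=3$. Then $\partial_m\rho$ has the form \eq{sol2}. We evaluate at $m=0$. By \eq{r1} and \eq{r5},
$$
a_3=\eps^3a(k),\qquad b_3=-\frac{3\eps^3a(k)}{8k^2}.
$$
Now take $n=4$ and write $y_4=\eps^4y(k)$. Equation \eq{r2} gives $y=5a/8$. Equation \eq{r3} gives $a_5+4k^2b_5=0$, which together with \eq{r5} yields $b_5=0$. Then \eq{r4} gives $y'=15a/(8k)$. Hence $ka'=3a$, so $a$ is a multiple of $k^3$. As $a$ is even, $x_0=x_1=x_2=0$. Thus $\partial_m\rho=0$, and $\rho=0$.
\end{proof}

\begin{lemma}
Let $D$ be a homogeneous density of degree $d\ge5$ and order at most three. If $\delta^2D$ has constant coefficients along every sinusoid $m+a\cos kx$, then $D$ is trivial.
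\label{l:const}
\end{lemma}

\begin{proof}
Suppose that $D$ is not trivial. By rescaling $x$ we may assume that all its monomials contain the same number of derivatives. Take a representative of minimal order $r$. Then $\Psi=D_{rr}$ is a nonzero homogeneous polynomial of degree $d-2$ in $u,u_1,u_2,u_3$ that is constant along every sinusoid. The values of $(u,u_1,u_2,u_3)$ on sinusoids fill an open set. The polynomial $\Theta=u_2^2-u_1u_3=k^4a^2$ has this property, and we claim that $\Psi=C\Theta^l$.

Consider first any such polynomial that does not depend on $u$. Its values at a crest and at a trough are $C(\mp k^2a)^{\deg\Psi}$. So its degree is even and it equals $C\Theta^l$. Next suppose that $\Psi$ depends on $u$. Differentiation in $u$ preserves the property, since $m$ is arbitrary. We thus reach a polynomial $Cu\Theta^l+\Psi_1(u_1,u_2,u_3)$ with $C\ne0$. Its values at a crest and at a trough are $\Theta^l\,(Cm\pm a(C-C'k^2))$ for a constant $C'$. They differ for most $k$, which proves the claim.

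Hence $r=3$, and we may normalize $D_{33}=\Theta^l$, where $d=2l+2$ and $l\ge2$. Each monomial of $D$ contains $4l+6$ derivatives, so it has at least two factors $u_3$. Therefore
$$
D=\sum_{i=0}^l\binom li\frac{u_2^{2l-2i}(-u_1)^iu_3^{i+2}}{(i+1)(i+2)} .
$$
In the notation of \eq{Bn}, the operator $\delta^2D$ has $c_2=D_{22}-2D_{13}-\px D_{23}$. Take $u=-\cos x$. At $x=0$ we find $c_2=0-0+2l$. At $x=\pi/2$ we find
$$
c_2=\frac2{l+1}+\frac{2l}{l+1}-2=0 .
$$
So $c_2$ is not constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:res}]
We write $\tau=k^2$. We may assume that $\varphi(\tau)$ and $R_n(0,s)$ each have $N$ distinct roots. In case (i) this follows from \eq{axes} and Rolle's theorem. In case (ii) it excludes a null set, which by \eq{axes} does not depend on $n$. Then $R_n(k^2,s)$ has no repeated factor. Also, an irreducible factor $\pi(\tau,s)$ stays irreducible in $(k,s)$, since otherwise $\pi(0,s)$ would be a square. We first show that each nontrivial factor vanishes at a point $(0,s_*)$ with $s_*\ne0$, and on a real arc in the sector $0<s<n^2\tau/4$.

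\medskip\noindent{\bf Case (i).}
For three variables with sum zero, the power sums of degrees $3,5,7$ are $3e_3$, $-5e_2e_3$, and $7e_2^2e_3$. So $R_1$ is a constant times $s\prod(s-\tau-s_*)$, the product being over the nonzero roots $s_*$ of $R_1(0,s)$. These roots are negative by \eq{axes}, and each of these lines crosses the sector.

For $n\ge2$, the polynomial $R_n(\tau,0)=\sum_{j\ge1}\alpha_j(n^{2j}-1)\tau^j$ has the simple root $0$ and $N-1$ distinct positive roots. For $N=3$ this uses $(n^4-1)^2>(n^2-1)(n^6-1)$. Each factor of $R_n$ has as many roots on either axis as its degree. So it has a nonzero root on both axes unless it is a line through the origin. Such a line divides every homogeneous part of $R_n$. As $\alpha_1\alpha_2\ne0$, \eq{R35} shows that it is the trivial factor of $R_2$. At a simple positive root of $R_n(\tau,0)$, the zero set is a real arc that crosses the axis into the sector. For $N=2$ there is only one root $s_*$, and hence only one nontrivial factor.

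\medskip\noindent{\bf Case (ii).}
Write $R_n$, divided by its trivial factor, as $\sum_{j\ge1}\alpha_j\pi_j(\tau,s)$. We use Bertini's theorem \cite{Jou}: if the $\pi_j$ have no common factor and their ratios contain two algebraically independent functions, then this curve is irreducible for $\alpha$ outside a proper algebraic subset.

For $n=1$ the $\pi_j$ include multiples of $1$, $e_2$, and $e_3^2-3e_2^3$, where $e_2=s-\tau$ and $e_3^2=\tau s^2$. For $n=2$ they include multiples of $1$, $e_2$, and $e_2^2-e_4$, where $e_2=s-3\tau$ and $e_4=\tau s$. For $n\ge3$ the forms $\pi_1,\pi_2,\pi_3$ have degrees $1,2,3$, and $\pi_1$ does not divide $\pi_2$. So $\pi_2/\pi_1$ has degree one, while $\pi_1\pi_3/\pi_2^2$ has degree zero and is not constant. In each case the theorem applies. Outside a null set, every $R_n$ therefore has a single nontrivial factor, which contains all the points $(0,s_*)$.

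On the boundary of the sector we have $R_n(\tau,0)=\varphi(n^2\tau)-\varphi(\tau)$ for $n\ge2$, and $R_1(\tau,\tau/4)=\varphi(\tau/4)-\varphi(\tau)$. If one of these had a fixed sign, iteration toward $\tau=0$ would show that $\varphi$ has a fixed sign. Thus $R_n$ changes sign in the sector. The trivial factors do not vanish there, so the nontrivial factor vanishes on an arc.

\medskip\noindent{\bf Regularity.}
Lift a piece of the arc to an irreducible algebraic curve in the complex $(k,p)$ plane. The map $(k,p)\mapsto(k^2,p(nk-p))$ is finite, so this curve covers the zero set of the factor. In particular it contains a point $(0,p_*)$ with $p_*^2=-s_*$. Our assumptions on the roots give $\omega'(p_*)=\alpha_0$, $\omega''(p_*)\ne0$, and $\omega(p_*)\ne\alpha_0p_*$. Near this point, for every integer $j\ne0$,
$$
\frac{\Omega(p)-\Omega(p-jk)}{jk}=\omega'(p)-\alpha_0-\tfrac12jk\,\omega''(p)+O(k^2).
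$$
For $j=n$ the left side is $R_n$. So the curve is locally $p=p_*+nk/2+O(k^2)$. Along it, the same expression is not identically zero for $j\ne n$. Neither are $\omega'(p)-\omega'(q)=nk\,\omega''(p_*)+O(k^2)$, $\Omega(p)$, $p-jk$, or $\Omega(jk)$ with $j\ge2$. Each of these countably many polynomials has finitely many zeros on the curve. Hence all but countably many points of the arc are regular collisions.
\end{proof}

\end{document}
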